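\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anosov extensions without convexity]{Anosov extensions and boundary rigidity of surfaces with non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact Riemannian surfaces with boundary embed isometrically in a closed surface with Anosov geodesic flow. The only obstruction comes from Jacobi fields, and no convexity of the boundary is needed. We also show that every disc without conjugate points is a subdomain of a simple surface. As an application we prove marked boundary distance rigidity for orientable surfaces which may have both a non-convex boundary and trapped geodesics.
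\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about geodesic flows is to understand which geometries are compatible with uniform hyperbolicity. A closed Riemannian manifold is called \textit{Anosov} if its geodesic flow is Anosov. Negatively curved manifolds are Anosov \cite{An}, and Anosov manifolds have no conjugate points \cite{Kl}. Between these two conditions there is room for regions of positive curvature and for focal points \cite{Gu}. The \textit{Anosov extension problem} (\cite{CEG}, and Problem A in \cite{GB}) asks how much room there is: given a compact Riemannian manifold with boundary, can it be embedded isometrically in a closed Anosov manifold of the same dimension?

Chen, Erchenko and Gogolev \cite{CEG} constructed such extensions for manifolds without conjugate points and with hyperbolic trapped set whose boundary components are strictly convex spheres. Guedes Bonthonneau \cite{GB} built conformally compact hyperbolic extensions with no restriction on the topology of the boundary, which is again assumed to be strictly convex. Convexity is the starting point of these constructions, since it guarantees that a geodesic which leaves the manifold keeps moving away from it. On the other hand it is clearly not necessary: any domain of an Anosov manifold has an Anosov extension. Near a concave part of the boundary a geodesic may leave and come back after an arbitrarily short time, and whatever is attached there changes the way it comes back.

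In this article we solve the extension problem for surfaces with arbitrary smooth boundary. Let $(\Sigma,g)$ be a compact surface with Gaussian curvature $K$. By a \textit{geodesic of $\Sigma$} we mean a unit speed solution of the geodesic equation with values in $\Sigma$; it may touch the boundary. We call $\Sigma$ \textit{strictly disconjugate} if along its geodesics no nonzero solution of the Jacobi equation $y''+Ky=0$ does any of the following (see Definition \ref{dfsd}):
\begin{itemize}
\item vanish at both ends of a segment;
\item vanish at the origin of a half geodesic and stay bounded along it;
\item stay bounded along a complete geodesic.
\end{itemize}
If no geodesic stays in $\Sigma$ for infinite time, this only says that there are no conjugate points.

\begin{theoalph}\label{A}
Let $(\Sigma,g)$ be a compact Riemannian surface with non-empty smooth boundary. The following are equivalent:
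\begin{enumerate}
\item $\Sigma$ embeds isometrically in a closed Anosov surface;
\item the trapped set of $\Sigma$ is hyperbolic, and $\Sigma$ lies in the interior of some Riemannian surface without conjugate points;
\item $\Sigma$ is strictly disconjugate.
\end{enumerate}
\end{theoalph}

For instance, remove from the round sphere finitely many open discs, with disjoint closures, so that no half great circle is left. The boundary of the remaining surface is concave everywhere if the discs are small, and Theorem \ref{A} places this surface inside a closed Anosov surface.

The main step is to make the boundary convex without changing the topology. Recall that a disc is \textit{simple} if it has strictly convex boundary, no conjugate points and no trapped geodesics.

\begin{theoalph}\label{B}
By attaching a collar, every strictly disconjugate surface with boundary extends to a strictly disconjugate surface with strictly convex boundary. In particular, a compact Riemannian disc is a subdomain of a simple surface if and only if it has no conjugate points.
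\end{theoalph}

One reason to look for extensions is that they carry rigidity theorems from closed manifolds to manifolds with boundary. Michel \cite{Mi} conjectured that simple metrics are determined by the distances between boundary points. For surfaces this was proved by Pestov and Uhlmann \cite{PU}, after work of Croke \cite{Cr0} and Otal \cite{Ot} under curvature assumptions. Their theorem has been generalized in two separate directions. Guillarmou, Mazzucchelli and Tzou \cite{GMT} removed convexity: they proved boundary rigidity for discs without conjugate points, and lens rigidity for non-trapping surfaces without conjugate points. Erchenko and Lefeuvre \cite{EL}, following \cite{GM}, kept strict convexity and allowed a hyperbolic trapped set. In that setting the natural datum is the \textit{marked boundary distance}, which assigns to each homotopy class of paths between two boundary points the least length of a path in the class. We treat both difficulties at once.

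\begin{theoalph}\label{C}
Let $g_1$ and $g_2$ be strictly disconjugate metrics on a compact orientable surface $\Sigma$ with non-empty boundary. If they have the same marked boundary distance, then $g_1=\psi^*g_2$ for a diffeomorphism $\psi$ which fixes $\partial\Sigma$ pointwise and is homotopic to the identity relative to $\partial\Sigma$.
\end{theoalph}

The proof of Theorem \ref{C} follows the transfer principle of \cite{EL}: we reduce it to the marked length spectrum rigidity theorem of Guillarmou, Lefeuvre and Paternain \cite{GLP}.

To prove Theorems \ref{A} and \ref{B} we do not follow individual geodesics. We encode strict disconjugacy in one smooth function on the unit tangent bundle which satisfies a strict Riccati inequality. Once this function is fixed, the inequality for a conformal metric $e^{2u}g$ is linear in $u$, with leading term $-\Delta u$. So the bending of the geodesics, however complicated, is a lower order term, and an exponential barrier in the collar dominates it.

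This is special to dimension two, and Theorem \ref{A} is false in every higher dimension (Remark \ref{remdim}). We do not know the right criterion there.

\subsection*{Organization of the paper}
Section \ref{secprel} collects the known results that we use. In Section \ref{secsd} we define strictly disconjugate surfaces, give examples, and characterize them by the Riccati inequality. The extensions are built in Section \ref{secext}, where we prove Theorems \ref{A} and \ref{B}. Section \ref{secrig} is devoted to the marked boundary distance and to Theorem \ref{C}.

\section{Preliminaries}\label{secprel}

Surfaces are connected, and metrics are $C^\infty$ up to the boundary. An isometric embedding is a smooth embedding which pulls back one Riemannian metric to the other.

Let $S\Sigma$ be the unit tangent bundle of $(\Sigma,g)$, let $X$ be the geodesic vector field and let $\phi_t$ be its (local) flow. Given a local orientation, $v\mapsto iv$ is the rotation by $\pi/2$ and $V$ is the vector field generating the rotation of the fibers. Both change sign with the orientation. The expressions in which we use them do not, so orientability plays no role until Section \ref{secrig}.

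Normal Jacobi fields along a geodesic $\gamma$ correspond to solutions of
\begin{equation}\label{jacobi}
y''+K(\gamma(t))\,y=0 .
\end{equation}
The pair $(y,y')$ describes an orbit of $D\phi_t$ in the contact plane, and this orbit is vertical exactly when $y=0$. Since $K$ is bounded, a solution which is bounded on an unbounded interval has bounded derivative there.

We use two elementary facts about an equation $y''+qy=0$ on $[a,b]$. If no nonzero solution vanishes twice, then $\int_a^b (z'^2-qz^2)\geq 0$ for all piecewise $C^1$ functions $z$ vanishing at $a$ and $b$. If $y$ is a solution vanishing at $a$ and $b$, then $\int_a^b(y'^2-qy^2)=0$.

The \textit{trapped set} of $\Sigma$ is the compact set of vectors whose geodesic stays in $\Sigma$ for all $t\in\R$. It is \textit{hyperbolic} if it is a hyperbolic set, possibly empty, of the geodesic flow. In that case \eqref{jacobi} has no nonzero bounded solution along a complete geodesic of $\Sigma$. The surface is \textit{non-trapping} if it has no geodesic defined on $[0,\infty)$.

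\begin{thm}[\cite{An}, \cite{Kl}; see also \cite{Ma}]\label{thmkl}
A closed Anosov surface has no conjugate points. Each nontrivial free homotopy class contains exactly one closed geodesic, and periodic vectors are dense in the unit tangent bundle.
\end{thm}

In particular, in the universal cover of such a surface two points are joined by a unique geodesic, all geodesics are minimizing, and the distance is smooth off the diagonal.

\begin{thm}[Eberlein \cite{Eb}]\label{thmeb}
A closed surface without conjugate points is Anosov if and only if along no geodesic the equation \eqref{jacobi} has a nonzero solution bounded on $\R$.
\end{thm}

\begin{thm}[Guillarmou, Lefeuvre and Paternain \cite{GLP}]\label{thmglp}
Let $G_1$ and $G_2$ be Anosov metrics on a closed oriented surface. If in every nontrivial free homotopy class their closed geodesics have the same length, then $G_1=\psi^*G_2$ for a diffeomorphism $\psi$ isotopic to the identity.
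\end{thm}

The last result is needed only for the statements about discs.

\begin{thm}[Lemma 6.4 in \cite{GMT}]\label{thmgmt}
A compact simply connected surface with boundary and without conjugate points is non-trapping.
\end{thm}

\section{Strictly disconjugate surfaces}\label{secsd}

\subsection{Definitions}

In this section $\Sigma$ is compact and its boundary may be empty.

\begin{df}\label{dfsd}
The surface $(\Sigma,g)$ is \textit{strictly disconjugate} if the following holds for every closed interval $I\subset\R$ with non-empty interior, bounded or not, and every geodesic $\gamma:I\to\Sigma$. The only bounded solution of \eqref{jacobi} on $I$ which vanishes at the finite endpoints of $I$ is $y=0$.
\end{df}

\begin{lem}\label{lemnec}
Suppose that $\Sigma$ lies in the interior of a surface without conjugate points and that its trapped set is hyperbolic. Then $\Sigma$ is strictly disconjugate.
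\end{lem}

\begin{proof}
The cases where $I$ is bounded or $I=\R$ are immediate. After a change of parameter, the remaining case is $I=[0,\infty)$. Suppose that the solution with $y(0)=0$ and $y'(0)=1$ is bounded on $I$. Prolong the geodesic to $[-\eta,\infty)$ in the larger surface, and let $w$ be the solution with $w(-\eta)=0$ and $w'(-\eta)=1$. There are no conjugate points, so $w>0$ on $[0,\infty)$ and $y>0$ on $(0,\infty)$. The Wronskian is constant, which gives
$$(w/y)'=-w(0)/y^2\leq -c<0 \quad\text{on } (0,\infty).$$
Hence $w/y$ eventually becomes negative, a contradiction.
\end{proof}

\subsection{Examples}

None of the following examples involves a condition on the curvature of the boundary.

\subsubsection*{Non-trapping surfaces} A non-trapping surface is strictly disconjugate if and only if it has no conjugate points. By Theorem \ref{thmgmt} this covers all discs without conjugate points. It also covers every compact domain of the round sphere which contains no half great circle.

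\subsubsection*{Nonpositive curvature} If $K\leq0$ then $|y|$ is convex for every solution of \eqref{jacobi}. So the surface is strictly disconjugate unless $K$ vanishes identically along one of its complete geodesics.

\subsubsection*{Domains in Anosov surfaces} By Theorem \ref{thmkl} and Lemma \ref{lemnec}, closed Anosov surfaces and their compact domains are strictly disconjugate.

\subsection{The Riccati inequality}

The Riccati equation $Xr+r^2+K=0$ has been the main tool for surfaces without conjugate points since Hopf \cite{Ho}. Its global solutions are in general not smooth. We replace them by smooth solutions of a strict inequality, in the spirit of the monotone quadratic forms used to prove hyperbolicity (see for instance \cite{Wo}).

\begin{df}
A \textit{Riccati barrier} for $(\Sigma,g)$ is a function $r\in C^\infty(S\Sigma)$ such that
$$Xr+r^2+K<0 \quad\text{on } S\Sigma .$$
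\end{df}

Notice that $r=0$ satisfies this inequality exactly where $K<0$.

\begin{thm}\label{thmbarrier}
A compact surface is strictly disconjugate if and only if it has a Riccati barrier.
\end{thm}

\begin{proof}
Suppose first that $Xr+r^2+K\leq-\e<0$. Let $\gamma:I\to\Sigma$ be a geodesic and let $y$ be a bounded solution of \eqref{jacobi} vanishing at the finite endpoints of $I$. Put $\eta(t)=e^{-c|t|}$, where $c>0$ and $c^2<\e$, and put $z=\eta y$. Regarding $r$ as a function along $\gamma$, we have for $t\neq0$
\begin{align*}
z'^2-Kz^2&=(z'-rz)^2-(r'+r^2+K)z^2+(rz^2)',\\
z'^2-Kz^2&=c^2z^2+(\eta^2yy')' .
\end{align*}
The functions $rz^2$ and $\eta^2yy'$ vanish at the finite ends of $I$ and tend to zero at the infinite ones. Integrating over $I$ we get $c^2\int z^2\geq\e\int z^2$, and so $y=0$.

For the converse, suppose that $\Sigma$ is strictly disconjugate. Embed it isometrically in an arbitrary closed Riemannian surface $N$, and let $\Sigma_\e$ be its closed $\e$-neighbourhood in $N$.

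\begin{claim}\label{claimmargin}
There is $\e>0$ such that, along geodesic segments contained in $\Sigma_\e$, no nonzero solution of $y''+(K+\e)y=0$ vanishes twice.
\end{claim}

\begin{proof}
Otherwise there are geodesics $\gamma_n:\R\to N$, intervals $[a_n,b_n]$ with $\gamma_n([a_n,b_n])\subset\Sigma_{1/n}$, and nonzero solutions $y_n$ of $y''+(K+1/n)y=0$ vanishing at $a_n$ and $b_n$. After translating time and rescaling $y_n$ we may assume
$$a_n<0<b_n,\qquad y_n(0)=1=\max_{[a_n,b_n]}|y_n|,\qquad y_n'(0)=0 .$$
Pass to a subsequence such that $\gamma_n'(0)$ converges, $a_n\to a\in[-\infty,0]$ and $b_n\to b\in[0,\infty]$. Then $\gamma_n$ and $y_n$ converge locally uniformly on $\R$ to a geodesic $\gamma$ and a solution $y$ of \eqref{jacobi} with $y(0)=1$. This solution vanishes at $a$ and at $b$ when they are finite, so $a<0<b$. On $I=[a,b]\cap\R$ we have $|y|\leq1$ and $\gamma(I)\subset\Sigma$. This contradicts Definition \ref{dfsd}.
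\end{proof}

Next we change the potential away from $\Sigma$ so that the same property holds along all geodesics of $N$. We use the IMS localization formula from the theory of Schr\"odinger operators \cite{CFKS}.

\begin{claim}\label{claimQ}
There is $Q\in C^\infty(N)$, equal to $K+\e/2$ on $\Sigma$, such that along geodesics of $N$ no nonzero solution of $y''+Qy=0$ vanishes twice.
\end{claim}

\begin{proof}
Take a smooth function $\vartheta:N\to[0,\pi/2]$ which is $0$ near $\Sigma$ and $\pi/2$ outside $\Sigma_{\e/2}$, and put
$$Q=(K+\e)\cos^2\vartheta-|\nabla\vartheta|^2-\e/2 .$$
Let $\gamma:[a,b]\to N$ be a geodesic and let $z\neq 0$ be a $C^1$ function vanishing at $a$ and $b$. Along $\gamma$,
$$z'^2=\big((z\cos\vartheta)'\big)^2+\big((z\sin\vartheta)'\big)^2-\vartheta'^2z^2\geq\big((z\cos\vartheta)'\big)^2-|\nabla\vartheta|^2z^2 .$$
On each component of $\{t\in(a,b):\cos\vartheta(\gamma(t))>0\}$ the geodesic stays in $\Sigma_\e$, and $z\cos\vartheta$ vanishes at both ends. Applying Claim \ref{claimmargin} on each component gives
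$$\int_a^b\big((z\cos\vartheta)'\big)^2\geq\int_a^b(K+\e)z^2\cos^2\vartheta .$$
Therefore $\int_a^b(z'^2-Qz^2)\geq\frac{\e}{2}\int_a^bz^2>0$, and $z$ is not a solution.
\end{proof}

Given $v\in SN$ and $T\neq0$, let $y$ be the solution of $y''+Qy=0$ along the geodesic of $v$ with $y(-T)=0$ and $y'(-T)=1$. By Claim \ref{claimQ} it has no other zero, so
$$r_T(v)=y'(0)/y(0)$$
is a smooth function of $(v,T)$. Moreover $r_{T+t}(\phi_tv)=y'(t)/y(t)$, and this function of $t$ solves the equation $h'+h^2+Q=0$. Differentiating at $t=0$ we obtain
\begin{equation}\label{eqrT}
Xr_T+r_T^2+Q=-\partial_Tr_T .
\end{equation}

We also have $r_T>r_{-1}$ for every $T>0$. Indeed, the solution of $h'+h^2+Q=0$ with $h(0)=r_T(v)$ is finite on $[0,1]$. The solution with $h(0)=r_{-1}(v)$ is finite on $[0,1)$ and tends to $-\infty$ as $t\to1$, and two distinct solutions cannot cross.

Finally, put $r=\frac1n\int_1^{n+1}r_T\,dT$. By \eqref{eqrT} and the Cauchy--Schwarz inequality,
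$$Xr+r^2+Q\leq\frac{r_1-r_{n+1}}{n}\leq\frac1n\max_{SN}\,(r_1-r_{-1}).$$
For large $n$ the right hand side is smaller than $\e/2$. Since $Q=K+\e/2$ on $\Sigma$, the restriction of $r$ to $S\Sigma$ is a Riccati barrier.
\end{proof}

Together with Theorem \ref{thmeb}, the first half of the proof gives the following criterion.

\begin{cor}\label{coranosov}
A closed surface with a Riccati barrier is Anosov.
\end{cor}

\section{Extensions of strictly disconjugate surfaces}\label{secext}

By Corollary \ref{coranosov}, to build an Anosov extension it is enough to extend the metric and the barrier together. We first attach a collar across which the barrier is brought to zero. From then on it is enough to keep the curvature negative.

\subsection{Conformal changes}

Let $\wh g=e^{2u}g$. We identify the unit tangent bundles of $g$ and $\wh g$ by rescaling vectors, and we put a hat on the objects associated with $\wh g$.

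\begin{lem}\label{lemconf}
Let $r\in C^\infty(S\Sigma)$ and $\wh r=e^{-u}r$. Then at every $v\in S\Sigma$,
\begin{equation}\label{eqconf}
e^{2u}\big(\wh X\wh r+\wh r^{\,2}+\wh K\big)=\big(Xr+r^2+K\big)+du(iv)\,Vr-du(v)\,r-\Delta u .
\end{equation}
\end{lem}

\begin{proof}
A curve with $g$-unit tangent vector $v$ and geodesic curvature $k$ with respect to the normal $iv$ has geodesic curvature $e^{-u}(k-du(iv))$ for $\wh g$. So the geodesics of $\wh g$ are the curves with $k=du(iv)$, traversed with $g$-speed $e^{-u}$. This means that
$$\wh X=e^{-u}\big(X+du(iv)V\big).$$
The lemma follows from $\wh K=e^{-2u}(K-\Delta u)$, $Xu=du(v)$ and $Vu=0$.
\end{proof}

\subsection{Making the boundary convex}

Let $(\Sigma,g)$ have non-empty boundary and a Riccati barrier $r_0$. Extend $g$ smoothly to
$$\Sigma'=\Sigma\cup\big(\partial\Sigma\times[0,3\delta]\big),$$
in such a way that the coordinate $\rho\in[0,3\delta]$ is the distance to $\Sigma$. Extend $r_0$ smoothly to $S\Sigma'$. For small $\delta$ it is still a Riccati barrier, and we fix such a $\delta$.

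Fix also a smooth function $\beta:\R\to[0,\infty)$ which vanishes exactly on $(-\infty,0]$. Given $L,A>0$, define $U$ by
\begin{equation}\label{eqU}
U(0)=0,\qquad U'(\rho)=Ae^{L\rho}\int_0^\rho\beta .
\end{equation}
Let $u$ be $0$ on $\Sigma$ and $U(\rho)$ on the collar. This is a smooth function on $\Sigma'$.

Conformal factors of this kind are familiar from the maximum principle. Conformal changes in a collar were used in \cite{PV} to extend metrics with curvature bounds.

\begin{prop}\label{propcollar}
For all sufficiently large $L$ and $A$, the metric $\wh g=e^{2u}g$ on $\Sigma'$ has the following properties:
\begin{enumerate}
\item $\wh g=g$ on $\Sigma$;
\item $\wh g$ has a Riccati barrier which vanishes over $\{\rho\geq2\delta\}$, and in particular $\wh K<0$ on this set;
\item $\partial\Sigma'$ is strictly convex for $\wh g$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is clear. Let $\chi:\Sigma'\to[0,1]$ be smooth, equal to $1$ on $\Sigma\cup\{\rho\leq\delta\}$ and to $0$ on $\{\rho\geq2\delta\}$. Put $r=\chi r_0$ and $\wh r=e^{-u}r$. Over $\Sigma$ nothing has changed, so we only have to consider the collar. Take any
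$$L\geq\max\big(|r|+|Vr|+|\Delta\rho|\big),$$
the maximum being over the collar. We have $|d\rho|=1$, $U'\geq0$ and $\Delta u=U''+U'\Delta\rho$. Hence, by \eqref{eqU},
$$du(iv)\,Vr-du(v)\,r-\Delta u\leq LU'-U''=-Ae^{L\rho}\beta(\rho)\leq-A\beta(\rho).$$
Lemma \ref{lemconf} then gives
$$e^{2u}\big(\wh X\wh r+\wh r^{\,2}+\wh K\big)\leq\big(Xr+r^2+K\big)-A\beta(\rho).$$
For $\rho\leq\delta$ the right hand side is negative because $r=r_0$. For $\delta\leq\rho\leq3\delta$ the first term does not depend on $A$ or $L$, and $\beta$ has a positive minimum, so the right hand side is negative when $A$ is large. This proves (2).

Let $\kappa$ be the geodesic curvature of $\partial\Sigma'$ for $g$, with the sign which is positive at convex points. For $\wh g$ it becomes $e^{-u}(\kappa+U'(3\delta))$. Since $U'(3\delta)\geq A\int_0^{3\delta}\beta$, this is positive when $A$ is large, which proves (3).
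\end{proof}

\subsection{Closing the surface}

As in \cite{CEG}, we close the surface with hyperbolic surfaces from which a large disc has been removed.

\begin{prop}\label{propclose}
Let $\Sigma'$ be a compact surface with $K<0$ on a neighbourhood $W$ of its boundary. There are a closed surface $M\supset\Sigma'$ and a metric on $M$ which is the given one on $\Sigma'\setminus W$ and has negative curvature everywhere else. The surface $M$ is obtained by attaching an orientable surface of positive genus to each boundary circle, and the construction depends only on the metric in $W$.
\end{prop}

\begin{proof}
We treat each boundary circle separately. Let $\ell$ be its length. In normal coordinates near this circle the metric is
$$dt^2+J(t,s)^2ds^2,\qquad -\eta<t\leq0,\quad s\in\R/\ell\Z,$$
with $J(0,s)=1$ and $K=-J_{tt}/J$.

Choose $R$ such that $2\pi\cosh R/\ell>\max_sJ_t(0,s)$. Surface groups are residually finite, so there is a closed orientable hyperbolic surface containing an embedded disc of radius $R+1$. Remove the concentric open disc of radius $R$ and multiply all lengths by $c=\ell/(2\pi\sinh R)$. The resulting surface has boundary of length $\ell$, and near the boundary its metric has the form above with
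$$J(t,s)=\frac{\sinh(R+t/c)}{\sinh R},\qquad 0\leq t<c .$$
On this side $J_t(0,s)=2\pi\cosh R/\ell$.

Glue the two surfaces using the coordinates $(t,s)$, and shrink $\eta$ so that $\eta<c$ and $\{-\eta\leq t\leq 0\}\subset W$. On $\{|t|<\eta\}$ the function $J$ is continuous, and it is smooth on each closed half, where $J_{tt}\geq m$ for some $m>0$. By the choice of $R$, the derivative $J_t$ jumps upwards at $t=0$. Thus $J_{tt}\geq m$ in the sense of distributions.

Let $J^\sigma$ be the convolution of $J$, in the variable $t$, with a nonnegative mollifier of width $\sigma$. On $\{|t|\leq\eta/2\}$ it is smooth and positive, and $J^\sigma_{tt}\geq m$. Take a cutoff function $\chi(t)$ supported in $\{|t|<\eta/2\}$ and equal to $1$ on $\{|t|\leq\eta/4\}$, and replace $J$ by $J+\chi(J^\sigma-J)$. On $\{\eta/4\leq|t|\leq\eta/2\}$ we have $J^\sigma\to J$ in $C^2$. So for small $\sigma$ the new function is smooth and positive, with positive second derivative in $t$. The corresponding metric has negative curvature.
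\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{subsecproof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose (1). The closed surface has no conjugate points by Theorem \ref{thmkl}, and the trapped set of $\Sigma$ is a compact invariant subset of an Anosov flow. This gives (2). That (2) implies (3) is Lemma \ref{lemnec}.

Suppose (3). Theorem \ref{thmbarrier} gives a Riccati barrier on $\Sigma$, and Proposition \ref{propcollar} gives an extension $(\Sigma',\wh g)$ with a barrier $\wh r$ vanishing over $\{\rho\geq2\delta\}$. Apply Proposition \ref{propclose} with $W=\{\rho>5\delta/2\}$, and extend $\wh r$ by zero. The curvature is negative wherever the metric is new or has been modified, so this is a Riccati barrier on $M$. By Corollary \ref{coranosov} the surface $M$ is Anosov, and it contains $(\Sigma,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The surface $(\Sigma',\wh g)$ has strictly convex boundary, and it is strictly disconjugate by Theorem \ref{thmbarrier}. Now let $\Sigma$ be a disc without conjugate points. By Theorem \ref{thmgmt} it is non-trapping, hence strictly disconjugate. Its extension $\Sigma'$ is a disc without conjugate points, so it is non-trapping too, and therefore simple. Conversely, a subdomain of a simple surface has no conjugate points.
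\end{proof}

Jane and Ruggiero conjectured that on a closed surface of higher genus the metrics without conjugate points are the $C^2$ limits of Anosov metrics (\cite{JR}, see also \cite{DV}). We do not prove this. We do obtain the corresponding statement for pointed limits, in which the genus is allowed to grow.

\begin{cor}
A complete simply connected surface has no conjugate points if and only if each of its open metric balls embeds isometrically in a closed Anosov surface. In that case it is a pointed smooth limit of closed Anosov surfaces.
\end{cor}

\begin{proof}
If there are no conjugate points, a closed ball is a smooth disc. It need not be convex, but it is non-trapping because geodesics are minimizing, so Theorem \ref{A} applies. The interior of the embedded disc is the open ball of the same center and radius in the closed surface, which gives the last assertion. The converse follows from Theorem \ref{thmkl}.
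\end{proof}

\begin{rem}\label{remdim}
Theorem \ref{A} fails in every dimension $n\geq3$. Let $\Sigma$ be the quotient of the shell $\{x\in\R^n:1\leq|x|\leq2\}$ by $x\mapsto-x$. It is non-trapping and lies in the interior of a flat manifold. The segments from $2e_1$ to $2e_2$ and from $2e_1$ to $-2e_2$ project to two distinct geodesics of $\Sigma$ with the same endpoints.

Suppose that $\Sigma$ is embedded isometrically in a closed $n$-manifold $M$ without conjugate points. Then $M$ is aspherical, so $\pi_1(M)$ is torsion free, while $\pi_1(\Sigma)=\Z/2$. Hence the two geodesics are homotopic in $M$ with fixed endpoints. This is impossible in a complete manifold without conjugate points.
\end{rem}

\section{Marked boundary distance and proof of Theorem \ref{C}}\label{secrig}

Throughout this section $\Sigma$, $g_1$ and $g_2$ are as in Theorem \ref{C}. Let $\wt\Sigma$ be the universal cover of $\Sigma$ and let $d_i$ be the length distance of $g_i$ on it. The hypothesis says that
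$$d_1=d_2=:d\quad\text{on }\partial\wt\Sigma\times\partial\wt\Sigma .$$
Our aim is to extend both metrics by the same exterior. For this we must show that they have the same jet along the boundary.

The distance between nearby boundary points is asymptotic to the length of the boundary arc between them. So $g_1$ and $g_2$ induce the same arc length $s$ on $\partial\Sigma$. By uniqueness of collars, we may pull back $g_2$ by a diffeomorphism isotopic to the identity relative to $\partial\Sigma$ so that the two metrics have the same boundary normal coordinates. Then, near the boundary,
\begin{equation}\label{eqnormal}
g_i=d\tau^2+a_i(s,\tau)\,ds^2,\qquad\tau\geq0,\qquad a_i(s,0)=1 .
\end{equation}

By Theorem \ref{A}, each $(\Sigma,g_i)$ lies in a closed Anosov surface $M_i$. The inclusion lifts to a local isometry $j_i:\wt\Sigma\to\wt M_i$. Geodesics of $\wt M_i$ are minimizing, so the geodesics of $(\wt\Sigma,g_i)$ are minimizing too, and
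\begin{equation}\label{eqambient}
d_i(x,y)=d_{\wt M_i}(j_ix,j_iy)\quad\text{whenever a $g_i$-geodesic of $\wt\Sigma$ joins $x$ to $y$.}
\end{equation}

\subsection{Chords}

A \textit{chord} is a geodesic segment of $\wt\Sigma$ which meets the boundary exactly at its two endpoints. It is \textit{transverse} if it is transverse to the boundary at both of them.

\begin{rem}\label{remdense}
The initial vectors of transverse chords are dense among the inward unit vectors at the boundary. To see this, work in $M_i$. The vectors whose geodesic is tangent to $\partial\Sigma$ at some time form a smooth image of a two dimensional manifold, and so an invariant set of zero Liouville measure. By Poincar\'e recurrence, the vectors whose geodesic visits $M_i\setminus\Sigma$ and eventually stays in $\Sigma$ form another one. An invariant null set meets a transversal to the flow in a null set.
\end{rem}

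A shortest path in $\wt\Sigma$ need not be a geodesic, since it may bend along the boundary. The next lemma shows that $d$ detects this. For related arguments which recover geodesics from boundary distances, see \cite{Cr} and \cite{GMT}.

\begin{lem}\label{lemchord}
Suppose that $x_0$ and $y_0$ are joined by a transverse $g_1$-chord. Then every pair of boundary points $(x,y)$ close to $(x_0,y_0)$ is joined both by a $g_1$-chord and by a $g_2$-chord.
\end{lem}

\begin{proof}
Geodesics of $\wt M_1$ depend smoothly on their endpoints. So every $(x,y)$ in a neighbourhood $O$ of $(x_0,y_0)$ in $\partial\wt\Sigma\times\partial\wt\Sigma$ is joined by a transverse $g_1$-chord, and $d$ is smooth on $O$ by \eqref{eqambient}. In arc length coordinates $\partial_xd=-\cos\alpha$, where $\alpha\in(0,\pi)$ is the angle between the chord and the boundary at $x$. A similar formula holds at $y$. Moreover $\partial_y\alpha\neq0$, because the exponential map at $x$ is a local diffeomorphism and the boundary is transverse to the chord at $y$. Hence
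\begin{equation}\label{eqtwist}
|\partial_xd|<1,\qquad|\partial_yd|<1,\qquad\partial_x\partial_yd\neq0\qquad\text{on }O .
\end{equation}

Fix $(x,y)\in O$ and let $\sigma$ be a $g_2$-shortest path from $x$ to $y$ in $\wt\Sigma$. It is a simple arc. If it meets the boundary only at its endpoints, it is a chord. Suppose that it has other boundary points.

These points do not accumulate at $x$. Indeed, if $z_n\to x$ were such points, then
$$d(x,y)-d(z_n,y)=d(x,z_n)=(1+o(1))\,|s(z_n)-s(x)|,$$
contradicting $|\partial_xd|<1$. In the same way they do not accumulate at $y$. Let $z$ be the first of them and $z'$ the last one, possibly equal to $z$.

The subarc $\sigma[x,z]$ is a properly embedded arc in the simply connected surface $\wt\Sigma$. So it separates $\wt\Sigma$, and the boundary points near $x$ on the two sides of $x$ lie in different components. One of these two sides is not in the component of $y$. If $x'$ is on that side and close to $x$, and $y'$ is close to $y$, then every path from $x'$ to $y'$ meets $\sigma[x,z]$. The same argument for $\sigma[z',y]$ selects a side of $y$. We obtain a non-empty open rectangle $O'\subset O$ such that, for $(x',y')\in O'$, every path from $x'$ to $y'$ meets both $\sigma[x,z]$ and $\sigma[z',y]$.

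Take a $g_2$-shortest path from $x'$ to $y'$, and points $p\in\sigma[x,z]$ and $q\in\sigma[z',y]$ on it. Replacing its part between $p$ and $q$ by $\sigma[p,q]$ does not change its length, and the new path passes through $z$. Therefore
$$d(x',y')=d_2(x',z)+d_2(z,y')\quad\text{on }O' .$$
Then $\partial_x\partial_yd=0$ on $O'$, which contradicts \eqref{eqtwist}.
\end{proof}

\subsection{Distance functions on Anosov surfaces}

In the presence of trapping, almost tangent chords may be arbitrarily long. This happens for example when a boundary component is a closed geodesic. We therefore need bounds on distance functions which do not depend on the distance. The argument is the usual one for the regularity of horocycles.

\begin{lem}\label{lembounds}
Let $M$ be a closed Anosov surface. Given $\ell_0>0$ and $m\geq1$ there is $C$ such that, for every $y\in\wt M$, the function $\varphi=d_{\wt M}(y,\cdot)$ satisfies $|\nabla^m\varphi|\leq C$ on $\{\varphi\geq\ell_0\}$.
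\end{lem}

\begin{proof}
On $\wt M\setminus\{y\}$ consider the frame $T=\nabla\varphi$, $E=iT$. Along a geodesic from $y$, let $J$ be the solution of \eqref{jacobi} with $J(0)=0$ and $J'(0)=1$, and put $h=J'/J$. Then
$$\nabla_TT=\nabla_TE=0,\qquad\nabla_ET=hE,\qquad\nabla_EE=-hT,\qquad Th=-h^2-K .$$
Choose $b>0$ with $|K|\leq b^2$. Since $h$ is finite on $(0,\infty)$, comparison gives $-b\leq h(t)\leq b\coth bt$. So $h$ is uniformly bounded for $t\geq\ell_0$.

As $M$ is strictly disconjugate, no nonzero vertical vector lies in the stable bundle. By compactness, the unstable component of a unit vertical vector has norm bounded below. Hence for $t\geq0$ the norm of $(J(t),J'(t))$ is uniformly comparable to the norm of its unstable component. Together with the bound on $h$, this gives constants $C_0,\lambda>0$ such that
\begin{equation}\label{eqgrowth}
J(t')\leq C_0e^{-\lambda(t-t')}J(t)\qquad\text{for }\ell_0\leq t'\leq t .
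\end{equation}

Put $h_k=E^kh$. Let $\mathcal P_k$ be the set of polynomials in $h_0,\dots,h_k$ and in the components, in the frame $(T,E)$, of $K$ and its covariant derivatives. Notice that $E\mathcal P_k\subset\mathcal P_{k+1}$. From $[T,E]=-hE$ we get $Th_1=-3hh_1-EK$, and by induction
$$Th_k=-(k+2)hh_k+P_k\qquad(k\geq1),$$
where $P_k\in\mathcal P_{k-1}$ is a universal polynomial. Along a geodesic from $y$ this reads $(J^{k+2}h_k)'=J^{k+2}P_k$, so
$$h_k(t)=\Big(\frac{J(\ell_0)}{J(t)}\Big)^{k+2}h_k(\ell_0)+\int_{\ell_0}^t\Big(\frac{J(t')}{J(t)}\Big)^{k+2}P_k(t')\,dt' .$$
The values $h_k(\ell_0)$ are uniformly bounded because $M$ is compact. By \eqref{eqgrowth} and induction on $k$, every $h_k$ is uniformly bounded on $\{\varphi\geq\ell_0\}$. Finally, by the formulas above, the components of $\nabla^m\varphi$ in the frame are universal polynomials in $\mathcal P_m$.
\end{proof}

\subsection{The jet at the boundary}

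We combine the length comparison used at convex points in \cite{LSU} with the eikonal equation method of Stefanov and Uhlmann \cite{SU}. Lemma \ref{lembounds} allows us to apply the latter when the tangent geodesic is trapped.

\begin{prop}\label{propjet}
In the coordinates \eqref{eqnormal}, the function $a_1-a_2$ vanishes to infinite order along $\tau=0$.
\end{prop}

\begin{proof}
Suppose not. Let $k\geq1$ be the least integer such that $\partial_\tau^k(a_1-a_2)$ does not vanish identically on the boundary, and let $p\in\partial\wt\Sigma$ be a point where it is nonzero. Exchanging the metrics if necessary, we have $a_1>a_2$ on $W\cap\{\tau>0\}$ for a coordinate neighbourhood $W$ of $p$.

No $g_1$-chord is contained in $W$. Indeed, its $g_1$-length would be the distance $d$ between its endpoints, and its $g_2$-length would be strictly smaller. So there is $\ell_0>0$ such that all $g_1$-chords starting near $p$ have length at least $\ell_0$. By Remark \ref{remdense} there are transverse $g_1$-chords from $x_n$ to $y_n$ such that $x_n\to p$ and the angle with the boundary at $x_n$ tends to zero.

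Fix a large $n$, and define smooth functions near $x_n$ by
$$\varphi_i(x)=d_{\wt M_i}(j_iy_n,j_ix),\qquad i=1,2 .$$
By Lemma \ref{lemchord} and \eqref{eqambient}, we have $\varphi_1=d(y_n,\cdot)=\varphi_2$ on the boundary near $x_n$, and $\varphi_i(x_n)\geq\ell_0$. With $b_i=1/a_i$, the eikonal equations are
\begin{equation}\label{eqeik}
(\partial_\tau\varphi_i)^2+b_i(\partial_s\varphi_i)^2=1 .
\end{equation}
At a boundary point near $x_n$, the vector $-\nabla\varphi_i$ is the initial vector of a $g_i$-chord, so $\partial_\tau\varphi_i\leq0$. By \eqref{eqeik} the two normal derivatives are therefore equal on the boundary near $x_n$. Call their common value $-\theta$. It satisfies $\theta(x_n)>0$ by transversality, and $\theta(x_n)\to0$ as $n\to\infty$.

Near $x_n$ we can thus write
$$\partial_\tau\varphi_i=-\sqrt{1-b_i(\partial_s\varphi_i)^2}.$$
The $\tau$-derivatives of $b_1$ and $b_2$ of order less than $k$ agree on the boundary. Differentiating this formula, we see by induction that $\partial_\tau^m\varphi_1=\partial_\tau^m\varphi_2$ on the boundary near $x_n$ for all $m\leq k$.

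Now apply $\partial_\tau^k$ to \eqref{eqeik} for $i=1,2$ and subtract. All terms cancel at $x_n$ except two, and we obtain
$$(1-\theta^2)\,\partial_\tau^k(b_1-b_2)=2\theta\,\partial_\tau^{k+1}(\varphi_1-\varphi_2)\qquad\text{at }x_n .$$
By Lemma \ref{lembounds}, the derivatives on the right are bounded independently of $n$. Letting $n\to\infty$ gives $\partial_\tau^k(b_1-b_2)(p)=0$. But $\partial_\tau^k(b_1-b_2)(p)=-\partial_\tau^k(a_1-a_2)(p)\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Extend $a_1$ smoothly to small negative values of $\tau$. By Proposition \ref{propjet}, the same function extends $a_2$. So $g_1$ and $g_2$ extend to metrics on $\Sigma'$ which agree on the collar. Choose $\delta$ small enough, and $L$ and $A$ large enough, for Proposition \ref{propcollar} to apply to both. Then close the surface in the same way for both, as in Section \ref{subsecproof}. We obtain a closed orientable surface $M\supset\Sigma$ and Anosov metrics $G_1$, $G_2$ on $M$ such that
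$$G_i=g_i\ \text{ on }\Sigma,\qquad G_1=G_2\ \text{ on }M\setminus\Sigma .$$
Let $D_i$ be the distance of $G_i$ on the universal cover $\wt M$, and let $\Omega\subset\wt M$ be the preimage of $M\setminus\Sigma$.

\begin{claim}\label{claimext}
$D_1=D_2$ on $\Omega\times\Omega$.
\end{claim}

\begin{proof}
As in Remark \ref{remdense}, for a dense set of pairs $(x,y)\in\Omega\times\Omega$ the $G_1$-segment from $x$ to $y$ projects to a path transverse to $\partial\Sigma$. This path meets $\Sigma$ in finitely many arcs with endpoints in $\partial\Sigma$. By hypothesis, each of them is homotopic in $\Sigma$, with fixed endpoints, to an arc whose $g_2$-length is at most its $g_1$-length. Making these replacements shows that $D_2(x,y)\leq D_1(x,y)$. The claim follows by continuity and symmetry.
\end{proof}

Let $\alpha$ be a nontrivial deck transformation. It has a unique invariant $G_i$-geodesic, its \textit{axis}, and this geodesic is minimizing. So the length of the corresponding closed geodesic is $\lim_nD_i(x,\alpha^nx)/n$, for any $x\in\wt M$. Taking $x\in\Omega$, Claim \ref{claimext} shows that $G_1$ and $G_2$ have the same marked length spectrum. By Theorem \ref{thmglp} there is a diffeomorphism $\psi$ of $M$, isotopic to the identity, with $G_1=\psi^*G_2$. Let $\wt\psi$ be its lift which commutes with the deck transformations.

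\begin{claim}
$\wt\psi$ is the identity on $\Omega$.
\end{claim}

\begin{proof}
Let $\gamma$ be the $G_1$-axis of some $\alpha$, with $\gamma(t+\ell)=\alpha\gamma(t)$, $\ell>0$, and suppose that $\gamma(0)\in\Omega$. Let $\gamma^*$ be the $G_2$-geodesic with the same initial vector. The two agree on an interval $[-\eta,\eta]$ which they map into $\Omega$, and we take $\eta<\ell$. If $t>\eta$ and $\gamma(t)\in\Omega$, Claim \ref{claimext} gives
$$D_2(\gamma(0),\gamma(t))=t=D_2(\gamma(0),\gamma(\eta))+D_2(\gamma(\eta),\gamma(t)).$$
So the $G_2$-segment from $\gamma(0)$ to $\gamma(t)$ passes through $\gamma(\eta)$, and $\gamma^*(t)=\gamma(t)$. In particular $\gamma^*(t+\ell)=\alpha\gamma^*(t)$ for small $t$, and hence for all $t$. Thus $\gamma^*$ is the $G_2$-axis of $\alpha$. So is $\wt\psi\circ\gamma$, and therefore these two curves have the same image.

Suppose now that two $G_1$-axes $\gamma_1$ and $\gamma_2$ cross transversally at a point $x\in\Omega$. Then $\wt\psi(x)$ lies on both $\gamma_1^*$ and $\gamma_2^*$. These are distinct $G_2$-geodesics through $x$, so they meet only at $x$, and $\wt\psi(x)=x$. Since periodic vectors are dense, such points $x$ are dense in $\Omega$.
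\end{proof}

It follows that $\psi$ is the identity on the closure of $M\setminus\Sigma$. So it restricts to a diffeomorphism of $\Sigma$ which fixes $\partial\Sigma$ pointwise and satisfies $g_1=\psi^*g_2$.

It remains to find the homotopy. The surfaces attached to $\Sigma'$ have positive genus, so $\pi_1(\Sigma)$ injects in $\pi_1(M)$ by van Kampen's theorem. A component of the preimage of $\Sigma$ in $\wt M$ is therefore a copy of $\wt\Sigma$. The map $\wt\psi$ preserves this component, fixes its boundary pointwise and commutes with $\pi_1(\Sigma)$. Since $\wt\Sigma$ is contractible, $\psi|_\Sigma$ is homotopic to the identity relative to $\partial\Sigma$. This proves Theorem \ref{C}. \qed

\end{document}
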